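# Mass equidistribution and the Hecke operators at one prime

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The conjecture of Rudnick and Sarnak [20] predicts that the mass of an eigenfunction of high energy on a negatively curved manifold spreads out evenly. For Hecke–Maass forms on the modular surface this was proved by Lindenstrauss [16] and Soundararajan [21], and logarithmic rates are now available [23, 24]. On compact congruence surfaces, Brooks and Lindenstrauss [3] showed that a single Hecke operator is enough.

For holomorphic forms of large weight, the corresponding theorem on the modular surface is due to Holowinsky and Soundararajan [11]. Marshall [18] extended it to number fields. These proofs use Fourier expansions, triple product formulae and the Hecke operators at a long range of primes. Nelson [19] reduced the case of compact Shimura curves to an estimate for Hecke eigenvalues along quadratic polynomials. In higher rank there is no triple product formula. For Siegel modular forms, Cogdell and Luo [6] obtained equidistribution on average, and Jääsaari, Lester and Saha [13] treated Saito–Kurokawa lifts on the generalized Riemann hypothesis.

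One would like to prove mass equidistribution for every Hecke eigenform on every Shimura variety. **We do not achieve this.** We prove three results on what the Hecke operators at one prime can contribute to the problem.

- In any rank, equidistribution follows from an upper bound for a mean square of correlations, in which a loss of $k^\epsilon$ is allowed.
- A power saving in this mean square holds unconditionally.
- The required bound does not follow from the Hecke relations at finitely many primes. The holomorphic analogue of the theorem of Brooks and Lindenstrauss is false on quaternionic Shimura surfaces.

Let $\mathbf G$ be a simply connected, absolutely almost simple group over a number field $E$, with $G_\infty=\mathbf G(E\otimes\mathbb R)$ noncompact. Fix a prime $\mathfrak p$ at which $\mathbf G$ splits. Put $G=\mathbf G(E_{\mathfrak p})$, and let $K\subset G$ be hyperspecial. Given a compact open subgroup $K^{\mathfrak p}$ of the finite adelic points away from $\mathfrak p$, set
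$$
\Gamma_{\mathfrak p}=\mathbf G(E)\cap K^{\mathfrak p},\qquad \Gamma=\Gamma_{\mathfrak p}\cap K,\qquad X=\Gamma\backslash G_\infty .
$$
We normalize the Haar measure $dx$ so that $X$ has volume $1$. The reader may keep in mind $\Gamma=Sp_{2n}(\mathbb Z)$ and $\Gamma_{\mathfrak p}=Sp_{2n}(\mathbb Z[1/p])$.

A double coset $D=K\gamma K$ has degree $\deg D=\deg\gamma=|D/K|$, and defines the Hecke operator
$$
T_DF(x)=\sum_{\gamma\in\Gamma\backslash(\Gamma_{\mathfrak p}\cap D)}F(\gamma x).
$$
These operators span the Hecke algebra at $\mathfrak p$. A character of this algebra is *tempered* if its Satake parameter is unitary.

Let $F_j$ be unit vectors in $L^2(X)$, for instance the lifts of holomorphic cusp forms of growing weight, and write $\mu_j=|F_j(x)|^2dx$. Let $\eta\in C_c^\infty(X)$ be a real cut-off; when $X$ is compact we always take $\eta=1$. For $\psi\in C_c^\infty(G_\infty)$ and $\gamma\in\Gamma\backslash\Gamma_{\mathfrak p}$ define
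$$
C_j(\psi,\gamma)=\int_{G_\infty}\psi(x)\,(\eta F_j)(\gamma x)\,\overline{(\eta F_j)(x)}\,dx,
\qquad
S_j(\psi,Q)=\sum_{\deg\gamma\le Q}|C_j(\psi,\gamma)|^2. \tag{1.1}
$$
The trivial estimate is $S_j(\psi,Q)\ll Q^{1+\epsilon}$. We say that $(F_j)$ satisfies the *mean square bound* if there are an integer $m$ and numbers $Q_j\to\infty$ such that
$$
S_j(\psi,Q_j)\ll_{\epsilon,\eta,\Omega}Q_j^{\epsilon}\,\|\psi\|_{C^m}^2 \tag{1.2}
$$
for all $\epsilon>0$, all $\eta$, all compact $\Omega\subset G_\infty$ and all $\psi$ supported in $\Omega$.

**Theorem 1.** *Suppose that the $F_j$ are eigenfunctions of the Hecke algebra at $\mathfrak p$, with eigenvalues converging to a character $\lambda$.*

*(i). If the mean square bound holds, then every weak limit of $\mu_j$ equals $c\,dx$ for some $0\le c\le1$. If $X$ is compact, then $\mu_j\to dx$.*

*(ii). Let $X$ be compact. The mean square bound holds if and only if $\lambda$ is tempered and, for every $D$ and every $\gamma\in\Gamma_{\mathfrak p}\cap D$,*
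$$
F_j(\gamma x)\overline{F_j(x)}\,dx\longrightarrow\frac{\lambda(T_D)}{\deg D}\,dx
\quad\text{weakly on }G_\infty. \tag{1.3}
$$

*Remark 1.* Convergence of the eigenvalues can always be arranged by passing to a subsequence. For forms of weight $k$ one may take $Q=k^\delta$, with $\delta>0$ as small as one likes. Then (1.2) is a bound of the shape $k^\epsilon$, and no main term has to be extracted.

*Remark 2.* The proof uses no Fourier expansion, no $L$-function and no bound towards the Ramanujan conjecture for $F_j$. It applies unchanged if we only know that $\|TF_j-\lambda(T)F_j\|\to0$ for each Hecke operator $T$ at $\mathfrak p$.

*Remark 3.* The principle that a nearly optimal upper bound forces equidistribution goes back to Linnik; see [9]. Our mechanism is different. We remove the factor $Q^\epsilon$ by the spectral radius argument of Cowling, Haagerup and Howe [8], and then find unipotent invariance in the regular representation of $G$.

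We next describe what we can prove towards (1.2). Write $\|T_D\|_0$ for the norm of $T_D$ on the functions of mean zero in $L^2(X)$.

**Theorem 2.** *Suppose that each $F_j$ lies in an irreducible discrete series representation of $G_\infty$, and that the formal degrees tend to infinity. Then*
$$
\limsup_{j\to\infty}\sum_{\gamma\in\Gamma\backslash(\Gamma_{\mathfrak p}\cap D)}|C_j(\psi,\gamma)|^2\ll_{\psi,\eta}\|T_D\|_0,
$$
*uniformly in $D$.*

This applies to all holomorphic cusp forms of growing weight, whether or not they are Hecke eigenforms. By [4, 5] we have $\|T_D\|_0\ll(\deg D)^{1-\kappa}$ for some $\kappa>0$, so Theorem 2 saves a power over the trivial estimate. For the norm one group of a quaternion algebra, the bound of Blomer and Brumley [1] gives the exponent $\frac12+\frac7{64}+\epsilon$. The Ramanujan conjecture would give $\frac12+\epsilon$, while Theorem 1 needs the exponent $\epsilon$.

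One might hope to close this gap by using the Hecke relation at $\mathfrak p$, or at several primes. That cannot be done in general.

**Theorem 3.** *For every $P\ge2$ there is a compact congruence quotient $\Gamma\backslash\mathbb H^2$, attached to a quaternion algebra over a real quadratic field, with the following property. For all large $k$ there is a holomorphic form $F_k$ of weight $(k,k)$ and norm $1$ such that:*

*(i). At every prime $\mathfrak p$ above a rational prime $p\le P$ the level is hyperspecial, and $F_k$ is an eigenfunction of the Hecke algebra, with tempered eigenvalues independent of $k$.*

*(ii). The mass of $F_k$ converges to a probability measure carried by finitely many compact totally geodesic submanifolds of real codimension two.*

*(iii). At each such $\mathfrak p$ there is a $\psi$ such that, for infinitely many $D$,*
$$
\liminf_{k\to\infty}\sum_{\gamma\in\Gamma\backslash(\Gamma_{\mathfrak p}\cap D)}|C_k(\psi,\gamma)|^2\gg(\deg D)^{1/2}.
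$$

Here $\mathbb H^2$ is the product of two upper half planes. The field depends on $P$. We do not claim that $F_k$ is an eigenfunction at the remaining primes, so the conjecture for full Hecke eigenforms is not affected.

The local ingredient of Theorem 3 is an eigenfunction on the tree of a ramified quadratic extension. Kamber and Kaufman [15], following Kahale [14], used it to construct localized eigenvectors of Ramanujan graphs. We combine it with relative Poincaré series of the kind introduced by Zagier [22]. The concentration of such series on Lagrangian submanifolds is familiar from [2].

## 2. Preliminaries on the regular representation

Put $\widetilde X=\Gamma_{\mathfrak p}\backslash(G_\infty\times G)$, with its invariant probability measure, and let $R$ denote right translation. By strong approximation $\widetilde X/K=X$, and $G$ acts ergodically on $\widetilde X$. A function $F$ on $X$ takes the value $F(\gamma x)$ at the point $(x,\gamma^{-1})$, and $T_D$ becomes $\sum_{gK\subset D^{-1}}R(g)$. The same formula defines $T_D$ on $\ell^2(G/K)$. We write $C_c^\infty(\widetilde X)$ for the compactly supported functions that are smooth under $G_\infty$ and invariant under an open subgroup of $G$.

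Let $B=AN$ be a Borel subgroup in good position with respect to $K$, where $A$ is a maximal split torus. Thus $G=BK$. Fix $t\in A$ with $|\alpha(t)|<1$ for all positive roots $\alpha$. Put
$$
N_0=N\cap K,\qquad N_l=t^{-l}N_0t^l,\qquad d=[N_1:N_0].
$$
The groups $N_l$ increase to $N$. Compact groups carry their probability Haar measures.

**Lemma 1.** *Let $\phi\in C_c^\infty(\widetilde X)$ have mean zero. Then*
$$
\phi_l(y):=\int_{N_0}\phi(ynt^l)\,dn\longrightarrow0
$$
*for every $y\in\widetilde X$, as $l\to\infty$.*

*Proof.* Suppose that $\phi$ is invariant under the principal congruence subgroup $K(r)$, with $r\ge1$, and put $J=N_0K(r)$. If $\overline B$ is the opposite Borel subgroup, then $J=N_0(K(r)\cap\overline B)$ and $t^{-l}(K(r)\cap\overline B)t^l\subset K(r)$. Hence $\phi_l(y)=\int_J\phi(yht^l)\,dh$.

By the theorem of Howe and Moore [12], $\phi_l\to0$ weakly in $L^2(\widetilde X)$. The $\phi_l$ are uniformly bounded and $J$-invariant. They are equicontinuous, since $G_\infty$ commutes with $G$. By the Arzelà–Ascoli theorem the convergence is locally uniform. ∎

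Give $B$ the left Haar measure for which $B\cap K$ has volume $1$. Restriction to $B$ then embeds $\ell^2(G/K)$ isometrically in $L^2(B)$. Let $\tau$ be the unitary action of $B$ on $L^2(B)$ by right translations. Thus $\tau(n)=R(n)$ for $n\in N$, and $\tau(t)=d^{1/2}R(t)$.

Let $E_l$ be the orthogonal projection onto the $N_l$-invariant vectors, and put $U=E_0\tau(t)$. This is a contraction. Since $E_l\tau(t)=\tau(t)E_{l+1}$, we have
$$
U^l=\tau(t)^lE_l\qquad(l\ge1). \tag{2.1}
$$

**Lemma 2.** *There is a monic polynomial $\sum_a c_aZ^a$, with coefficients in the Hecke algebra, such that*
$$
\sum_aU^a(c_af)=0\qquad\text{for all }f\in\ell^2(G/K).
$$
*If $\lambda$ is tempered, then all roots of $\sum_a\lambda(c_a)Z^a$ have modulus $1$.*

*Proof.* Let $I\subset K$ be the Iwahori subgroup attached to $B$, and let $W$ be the Weyl group. We use Bernstein's description of the Iwahori–Hecke algebra [10]. That algebra contains a copy of the group algebra of $A/(A\cap K)$, with basis $\Theta_a$, in which $\Theta_t=d^{-1/2}1_{ItI}$. The $W$-invariant elements of this copy form the centre. They act on $K$-invariant functions through the Satake isomorphism.

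The polynomial $\prod_{w\in W}(Z-\Theta_{w(t)})$ therefore has central coefficients, and it vanishes at $Z=\Theta_t$. On $I$-invariant functions,
$$
\Theta_tf(g)=d^{-1/2}\sum_{n\in N_0/tN_0t^{-1}}f(gnt),
$$
so $\Theta_t$ agrees with $U$ after restriction to $B$. This gives the identity. If $\lambda$ has Satake parameter $\chi$, the roots are the values of $\chi$ on a Weyl orbit. They have modulus $1$ when $\chi$ is unitary. ∎

For $\phi\in C_c^\infty(\widetilde X)$ and $g\in G$, define an operator $M_{\phi,g}$ on $L^2(X)$ by
$$
M_{\phi,g}F(y)=\int_K\phi(yk)F(ykg)\,dk.
$$
Then
$$
\langle M_{\phi,g}F,F\rangle=\int_{\widetilde X}\phi\cdot R(g)F\cdot\overline F. \tag{2.2}
$$
Each $y\in\widetilde X$ gives a corresponding operator on $\ell^2(G/K)$,
$$
\rho_y(M_{\phi,g})f(h)=\int_K\phi(yhk)f(hkg)\,dk,
$$
of norm at most $\|\phi\|_\infty$. We let $\rho_y(T_D)=T_D$, and extend $\rho_y$ to sums, products and adjoints of these expressions. For such an expression $b$, put
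$$
\|b\|_{\mathrm{reg}}=\sup_y\|\rho_y(b)\|.
$$

Let $\lambda$ be as in Theorem 1. Choose generators $T_1,\dots,T_v$ of the Hecke algebra, and set
$$
\Delta=\sum_a(T_a-\lambda(T_a))^*(T_a-\lambda(T_a)),\qquad q_i=\big(1-\Delta/\|\Delta\|_{\mathrm{reg}}\big)^i .
$$
The $q_i$ are self-adjoint, with $\lambda(q_i)=1$ and $\|q_i\|_{\mathrm{reg}}\le1$. The spectral theorem shows that
$$
\|(T-\lambda(T))q_i\|_{\mathrm{reg}}\to0\qquad(i\to\infty) \tag{2.3}
$$
for every Hecke operator $T$. We also use Macdonald's theorem [17] that the joint spectrum of the Hecke algebra on $\ell^2(G/K)$ consists of the tempered characters.

**Lemma 3.** *If $\phi$ has mean zero, then $\|q_iM_{\phi,g}q_i\|_{\mathrm{reg}}\to0$ as $i\to\infty$.*

*Proof.* Suppose not. Along a subsequence there are then points $y_i$, and vectors $f_i,f_i'$ in the image under $q_i$ of the unit ball, such that
$$
|\langle\rho_{y_i}(M_{\phi,g})f_i,f_i'\rangle|\ge c>0. \tag{2.4}
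$$
By (2.3) these vectors are approximate eigenvectors with eigenvalue $\lambda$. Their norms are bounded below, so $\lambda$ is tempered.

Let $\mathcal H$ be an ultrapower of $L^2(B)$ along this subsequence, and let $e,e'\in\mathcal H$ be the classes of $(f_i)$ and $(f_i')$. The operators $\tau(b)$, $E_l$ and $U$ act on $\mathcal H$. A function $\varphi\in C_0(\widetilde X)$ acts as well, multiplying the $i$-th coordinate by $h\mapsto\varphi(y_ih)$. For $b\in B$ we have
$$
\tau(b)\,\varphi\,\tau(b)^{-1}=R(b)\varphi. \tag{2.5}
$$

Let $V$ be the span of the vectors $U^ae$ and $U^ae'$, for $a\ge0$. By Lemma 2, $V$ is finite-dimensional and the eigenvalues of $U$ on $V$ have modulus $1$. A contraction of a finite-dimensional Hilbert space whose determinant has modulus $1$ is unitary. Hence (2.1) gives $\|E_lw\|=\|w\|$ for all $w\in V$ and all $l\ge1$. It follows that $N$ fixes $V$ pointwise, and that $\tau(t)=U$ on $V$.

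For $k\in K$ write $kg\in bK$ with $b\in B$. Since $\phi$ is locally constant under $G$, the limit of the inner product in (2.4) is a finite linear combination of numbers
$$
\langle\varphi\,\tau(b)e,e'\rangle,
$$
where $\varphi=R(k)\phi$ has mean zero. We show that each of these vanishes.

The space $V'=V+\tau(b)V$ is finite-dimensional and fixed pointwise by $N$. It is stable under $\tau(t)$, because $B/N$ is abelian. If $w_1,w_2,\dots$ is an orthonormal basis of $V'$, then
$$
\nu(\xi)=\sum_a\langle\xi w_a,w_a\rangle\qquad(\xi\in C_0(\widetilde X))
$$
defines a finite measure on $\widetilde X$.

Let $w,w'\in V'$. In (2.5), first average over $N_l$, and then conjugate by $\tau(t)^l$. With $\varphi_l$ as in Lemma 1, this gives
$$
|\langle\varphi w,w'\rangle|=|\langle\varphi_l\,\tau(t)^lw,\tau(t)^lw'\rangle|\le\|w\|\,\|w'\|\int|\varphi_l|\,d\nu.
$$
The right side tends to zero by Lemma 1 and dominated convergence. This contradicts (2.4). ∎

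## 3. Proof of Theorem 1

We first transfer Lemma 3 to $X$.

**Lemma 4.** *Assume the mean square bound. Let $b=q_iM_{\phi,g}q_i$, with $\phi\in C_c^\infty(\widetilde X)$ arbitrary. Then*
$$
\limsup_{j\to\infty}\|bF_j\|\le\|b\|_{\mathrm{reg}}.
$$

*Proof.* Take $\eta$ equal to $1$ on a compact set so large that $b\eta=b$. By the spectral theorem and Jensen's inequality,
$$
\|bF_j\|^{2n}\le\langle(b^*b)^nF_j,F_j\rangle=\langle(b^*b)^n\eta F_j,\eta F_j\rangle. \tag{3.1}
$$
Write $\rho_x$ for $\rho_{(x,1)}$. Then
$$
(b^*b)^nF(x)=\sum_{\gamma\in\Gamma\backslash\Gamma_{\mathfrak p}}a_n(x,\gamma)F(\gamma x),
\qquad
a_n(x,\gamma)=\langle\rho_x(b^*b)^n\delta_{\gamma^{-1}K},\delta_K\rangle.
$$
Degrees are submultiplicative. So there is a constant $L\ge2$, depending only on $b$, such that $a_n(x,\gamma)=0$ unless $\deg\gamma\le L^n$. We take $n=\lfloor\log Q_j/\log L\rfloor$.

Fix $r>\|b\|_{\mathrm{reg}}$. The vector $a_n(x,\cdot)$ is a row of $\rho_x(b^*b)^n$, so its $\ell^2$ norm is at most $r^{2n}$. Applying a left-invariant differential operator $\mathcal D$ to $\rho_x(b)$ merely replaces $\phi$ by $\mathcal D\phi$. Thus, if $\mathcal D$ has order at most $s$, Leibniz's rule gives
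$$
\Big(\sum_\gamma|\mathcal Da_n(x,\gamma)|^2\Big)^{1/2}\ll n^sr^{2n}, \tag{3.2}
$$
uniformly in $x$ and $n$.

Choose $\chi\in C_c^\infty(G_\infty)$ with $\sum_{\delta\in\Gamma}\chi(\delta x)=1$ on the support of $\eta$. The right side of (3.1) equals
$$
\sum_\gamma C_j(\chi\,a_n(\cdot,\gamma),\gamma).
$$
Split $\chi$ into finitely many pieces, each supported inside a coordinate cube, and consider one piece, still called $\chi$. Let $\chi_1$ be smooth, supported inside the cube, and equal to $1$ on the support of $\chi$. Expanding in a Fourier series on the cube, we get
$$
\chi(x)a_n(x,\gamma)=\sum_\xi\widehat a_n(\xi,\gamma)\psi_\xi(x),\qquad \psi_\xi(x)=\chi_1(x)e^{2\pi i\xi\cdot x}.
$$
By (3.2) and integration by parts, the $\ell^2$ norm of $\widehat a_n(\xi,\cdot)$ is $\ll n^sr^{2n}(1+|\xi|)^{-s}$.

Take $s=m+\dim G_\infty+1$. Cauchy's inequality in $\gamma$ and (1.2) bound the contribution of this piece by
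$$
\ll n^sr^{2n}\sum_\xi(1+|\xi|)^{-s}S_j(\psi_\xi,Q_j)^{1/2}\ll n^sr^{2n}Q_j^{\epsilon/2}.
$$
On taking $2n$-th roots we obtain $\limsup\|bF_j\|\le rL^{\epsilon/4}$. Now let $\epsilon\to0$ and $r\to\|b\|_{\mathrm{reg}}$. ∎

**Part (i): The mass.** For fixed $i$ we have $\|q_iF_j-F_j\|\to0$ as $j\to\infty$. Therefore Lemma 4 gives
$$
\limsup_{j\to\infty}|\langle M_{\phi,g}F_j,F_j\rangle|\le\|q_iM_{\phi,g}q_i\|_{\mathrm{reg}}.
$$
If $\phi$ has mean zero, the right side tends to zero with $i$, by Lemma 3. By (2.2), every weak limit of the measures $R(g)F_j\cdot\overline{F_j}$ annihilates the test functions of mean zero. Such a limit is a constant multiple of Haar measure on $\widetilde X$. The case $g=1$ proves (i).

**Part (ii): The correlations.** Let $X$ be compact, and assume the mean square bound. Take $g=\gamma^{-1}$ with $\gamma\in\Gamma_{\mathfrak p}\cap D$. The constant just found is
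$$
\lim_j\langle R(g)F_j,F_j\rangle=\lambda(T_D)/\deg D.
$$
For $k$ in a small open subgroup of $K$, the value of $R(g)F_j\cdot\overline{F_j}$ at $(x,k)$ is $F_j(\gamma x)\overline{F_j(x)}$. This gives (1.3).

Lemma 4 with $\phi=1$ and $g=1$ shows that $\|q_i^2\|_{\mathrm{reg}}\ge1$ for all $i$. By (2.3), $\lambda$ lies in the joint spectrum on $\ell^2(G/K)$, and so it is tempered.

Conversely, assume that $\lambda$ is tempered and that (1.3) holds. By Macdonald's formula [17] we have $|\lambda(T_D)|^2\ll\deg D\,(\log 2\deg D)^{O(1)}$. There are $(\log Q)^{O(1)}$ double cosets of degree at most $Q$. Hence, for some constant $C$,
$$
\sum_{\deg D\le Q}\deg D\,\Big|\frac{\lambda(T_D)}{\deg D}\Big|^2\ll(\log Q)^{C}.
$$

Fix a compact set $\Omega_0$ whose interior maps onto $X$. By the Arzelà–Ascoli theorem, the convergence in (1.3) is uniform over test functions supported in $\Omega_0$ with bounded $C^1$ norm. So for each $Q\ge3$ and all $j\ge j(Q)$,
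$$
S_j(\psi,Q)\ll(\log Q)^C\|\psi\|_{C^1}^2,
$$
with an implied constant independent of $Q$. If $Q_j$ grows slowly enough, we obtain (1.2) for $\Omega_0$. A general $\Omega$ is handled by a partition of unity, because translating $\psi$ by an element of $\Gamma$ only permutes the terms of $S_j$. ∎

## 4. Proof of Theorem 2

We pass to the tensor square, a standard device in the study of matrix coefficients (compare [7]). For $h\in G_\infty$ define
$$
\Phi_h(x)=(\eta F_j)(x)\,\overline{(\eta F_j)(xh)},\qquad m_j(h)=\int_X\Phi_h(x)\,dx.
$$
Opening the square, we find
$$
\sum_{\gamma\in\Gamma\backslash(\Gamma_{\mathfrak p}\cap D)}|C_j(\psi,\gamma)|^2
=\iint\psi(x)\overline{\psi(xh)}\,(T_D\Phi_h)(x)\,\overline{\Phi_h(x)}\,dx\,dh.
$$
Here $h$ ranges over a compact set $\Omega'$ depending only on $\psi$. Since $\eta$ has compact support,
$$
\int_{\Omega'}\|\Phi_h\|^2dh=\int_X|\eta F_j(x)|^2\int_{\Omega'}|(\eta F_j)(xh)|^2\,dh\,dx\ll1.
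$$
Also $\|T_D\Phi_h\|\le\|T_D\|_0\|\Phi_h\|+|m_j(h)|\deg D$. By Cauchy's inequality our sum is
$$
\ll\|T_D\|_0+\deg D\,\Big(\int_{\Omega'}|m_j(h)|^2dh\Big)^{1/2}.
$$

It remains to show that the last integral tends to zero. Given $\epsilon>0$, split $\Omega'$ into finitely many pieces, on each of which $R(h)\eta$ stays uniformly within $\epsilon$ of a fixed function $R(h_0)\eta$. On such a piece,
$$
m_j(h)=\langle\xi_j,R(h)F_j\rangle+O(\epsilon),\qquad \xi_j=\eta\cdot R(h_0)\eta\cdot F_j.
$$
If $d_j$ is the formal degree, the Schur orthogonality relations give
$$
\int_{G_\infty}|\langle\xi_j,R(h)F_j\rangle|^2dh\le\|\xi_j\|^2/d_j\to0.
$$
Since $\epsilon$ was arbitrary, the theorem follows. ∎

## 5. Proof of Theorem 3

**The groups.** Let $S$ be the set of primes up to $P$, and choose a real quadratic field $E$ in which they all ramify. Write $\mathcal O$ for its ring of integers, and $\gamma\mapsto\gamma'$ for Galois conjugation.

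Let $\mathcal B$ be the quaternion algebra over $\mathbb Q$ ramified exactly at two primes that split in $E$, and let $\mathcal R$ be a maximal order in it. Then $\mathcal B\otimes E$ is a division algebra, split at both real places and above $S$. We take $\mathbf G$ to be its norm one group.

Fix a prime $\ell>P$. Let $\Gamma_S$ be the group of norm one elements of $\mathcal R\otimes\mathcal O[1/S]$ that are congruent to $1$ modulo $\ell$. Put
$$
\Gamma=\Gamma_S\cap(\mathcal R\otimes\mathcal O),\qquad \Lambda=\Gamma_S\cap\mathcal B.
$$
Fix an isomorphism $\mathcal B\otimes\mathbb R\cong M_2(\mathbb R)$, and embed $\Gamma_S$ in $G_\infty=SL_2(\mathbb R)^2$ by $\gamma\mapsto(\gamma,\gamma')$. The quotient $X=\Gamma\backslash G_\infty$ is compact. We let $G_\infty$ act on the product $\mathbb H\times\mathbb H^-$ of the upper and lower half planes, which is biholomorphic to $\mathbb H^2$.

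**The local eigenfunction.** Let $p\in S$, and let $\mathfrak p$ be the prime above it. Identify $\mathcal R\otimes\mathbb Z_p$ with $M_2(\mathbb Z_p)$, and let $o_p$ be the standard vertex of the tree of $SL_2(E_{\mathfrak p})$. Because $p$ ramifies, the orbit $GL_2(\mathbb Q_p)o_p$ is a copy of the vertex set of the tree of $SL_2(\mathbb Q_p)$, with all distances doubled. Define $\varepsilon_p$ to be $1$ on $SL_2(\mathbb Q_p)o_p$, to be $-1$ on the rest of that orbit, and to be $0$ elsewhere.

The two trees have the same residue field. So every neighbour of a vertex in the support of $\varepsilon_p$ is the midpoint of an edge of the smaller tree. Such a midpoint is adjacent to exactly two vertices of the support, and these have opposite signs. Hence $\varepsilon_p$ sums to zero over the neighbours of every vertex. Applying this twice gives
$$
\sum_{\operatorname{dist}(v,w)=2}\varepsilon_p(w)=-(p+1)\,\varepsilon_p(v). \tag{5.1}
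$$

For $\beta\in\Gamma_S$ put $\varepsilon(\beta)=\prod_{p\in S}\varepsilon_p(\beta o_p)$. This function is left $\Lambda$-invariant and right $\Gamma$-invariant. By strong approximation $\Lambda$ is dense in $\prod_{p\in S}SL_2(\mathbb Q_p)$. Thus $\varepsilon$ is supported on finitely many double cosets $\Lambda\beta\Gamma$.

**The forms.** Let $\Sigma=\{(z,\overline z):z\in\mathbb H\}$, a totally geodesic surface in $\mathbb H\times\mathbb H^-$. If $\gamma\in\Gamma_S$ preserves $\Sigma$, then $\gamma'=\pm\gamma$. The congruence modulo $\ell$ excludes the minus sign, so $\gamma\in\Lambda$. The surfaces $\beta^{-1}\Sigma$, for $\beta\in\Lambda\backslash\Gamma_S$, are therefore distinct.

Each group $\Lambda\cap\beta\Gamma\beta^{-1}$ acts cocompactly on $\Sigma$. So the surfaces with $\varepsilon(\beta)\ne0$ are the lifts of finitely many compact immersed surfaces. In particular they form a locally finite family, and $O(e^{CR})$ of them meet any ball of radius $R$, for some constant $C$.

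For $x=(x_1,x_2)\in G_\infty$ write $z_1=x_1\cdot i$ and $z_2=x_2\cdot(-i)$. With $j$ the usual factor of automorphy, set
$$
u(x)=\frac{2i}{(z_1-z_2)\,j(x_1,i)\,j(x_2,-i)}.
$$
This function is left invariant under the diagonal $SL_2(\mathbb R)$. It satisfies $|u(x)|=1/\cosh(r/2)$, where $r$ is the hyperbolic distance from $z_1$ to $\overline{z_2}$. Hence, for large $k$, the series
$$
f_k(x)=\sum_{\beta\in\Lambda\backslash\Gamma_S}\varepsilon(\beta)\,u(\beta x)^k
$$
converges absolutely and locally uniformly. It is the lift of a holomorphic form of weight $(k,k)$ for $\Gamma$.

For $\gamma\in\Gamma_S$ we have
$$
f_k(\gamma x)=\sum_\beta\varepsilon(\beta\gamma^{-1})\,u(\beta x)^k. \tag{5.2}
$$
The Hecke algebra at $\mathfrak p$ is generated by the operator attached to the sphere of radius $2$. By (5.1) and (5.2), this operator multiplies $f_k$ by $-(p+1)$. That eigenvalue is an endpoint of the tempered interval $[-(p+1),3p-1]$. This proves (i), once we know that $f_k\ne0$.

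**The limits.** We have
$$
2\pi\int_0^\infty\cosh^{-2k}(r/2)\sinh r\,dr=\frac{4\pi}{k-1}.
$$
So $k|u(\beta x)|^{2k}dx$ converges weakly to a measure $\sigma_\beta$. This measure is invariant on the right under $SO(2)^2$, and it projects to a fixed positive multiple of area on $\beta^{-1}\Sigma$.

Distinct surfaces meet in at most a curve, so the $\sigma_\beta$ are mutually singular. For distinct cosets $\beta_1,\beta_2$ it follows that
$$
k\int_\Omega|u(\beta_1x)u(\beta_2x)|^kdx\to0
$$
for each compact $\Omega$. Indeed, on a small neighbourhood of the intersection of the two surfaces the integral is small by Cauchy's inequality. Away from that neighbourhood the integrand is exponentially small.

On a given compact set, all but finitely many terms of (5.2) have exponentially small total contribution. We conclude that for each fixed $\gamma\in\Gamma_S$,
$$
k\,f_k(\gamma x)\overline{f_k(x)}\,dx\longrightarrow\sum_\beta\varepsilon(\beta\gamma^{-1})\,\varepsilon(\beta)\,\sigma_\beta. \tag{5.3}
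$$
Taking $\gamma=1$, we see that $k\|f_k\|^2$ tends to a positive limit, and that $F_k=f_k/\|f_k\|$ satisfies (ii).

For (iii), choose $\psi\ge0$ with $\int\psi\,d\sigma_1>0$, whose support meets the support of no other $\sigma_\beta$ with $\varepsilon(\beta)\neq0$. For $\gamma\in\Lambda\cap\Gamma_{\mathfrak p}$ we have $\varepsilon(\gamma^{-1})=1$. By (5.3), $C_k(\psi,\gamma)$ then tends to a positive constant independent of $\gamma$.

Let $D$ correspond to the sphere of radius $4n$, so that $\deg D=(p+1)p^{4n-1}$. The cosets in $\Gamma\backslash(\Gamma_{\mathfrak p}\cap D)$ represented by elements of $\Lambda$ correspond to the sphere of radius $2n$ in the smaller tree. There are $(p+1)p^{2n-1}\ge(\deg D)^{1/2}$ of them. This proves (iii). ∎

## References

1. V. Blomer and F. Brumley, *On the Ramanujan conjecture over number fields*, Ann. of Math. 174 (2011).
2. D. Borthwick, T. Paul and A. Uribe, *Legendrian distributions with applications to relative Poincaré series*, Invent. Math. 122 (1995).
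3. S. Brooks and E. Lindenstrauss, *Joint quasimodes, positive entropy, and quantum unique ergodicity*, Invent. Math. 198 (2014).
4. L. Clozel, *Démonstration de la conjecture τ*, Invent. Math. 151 (2003).
5. L. Clozel, H. Oh and E. Ullmo, *Hecke operators and equidistribution of Hecke points*, Invent. Math. 144 (2001).
6. J. Cogdell and W. Luo, *The Bergman kernel and mass equidistribution on the Siegel modular variety $Sp_{2n}(\mathbb Z)\backslash\mathfrak H_n$*, Forum Math. 23 (2011).
7. M. Cowling, *Sur les coefficients des représentations unitaires des groupes de Lie simples*, Lecture Notes in Math. 739 (1979).
8. M. Cowling, U. Haagerup and R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).
9. M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, *The distribution of closed geodesics on the modular surface, and Duke's theorem*, Enseign. Math. 58 (2012).
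10. T. Haines, R. Kottwitz and A. Prasad, *Iwahori–Hecke algebras*, J. Ramanujan Math. Soc. 25 (2010).
11. R. Holowinsky and K. Soundararajan, *Mass equidistribution for Hecke eigenforms*, Ann. of Math. 172 (2010).
12. R. Howe and C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979).
13. J. Jääsaari, S. Lester and A. Saha, *Mass equidistribution for Saito–Kurokawa lifts*, Geom. Funct. Anal. 34 (2024).
14. N. Kahale, *Eigenvalues and expansion of regular graphs*, J. ACM 42 (1995).
15. A. Kamber and T. Kaufman, *Combinatorics via closed orbits: number theoretic Ramanujan graphs are not unique neighbor expanders*, STOC 2022.
16. E. Lindenstrauss, *Invariant measures and arithmetic quantum unique ergodicity*, Ann. of Math. 163 (2006).
17. I. G. Macdonald, *Spherical functions on a group of $p$-adic type*, Ramanujan Institute, 1971.
18. S. Marshall, *Mass equidistribution for automorphic forms of cohomological type on $GL_2$*, J. Amer. Math. Soc. 24 (2011).
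19. P. Nelson, *Quadratic Hecke sums and mass equidistribution*, Int. Math. Res. Not. (2022).
20. Z. Rudnick and P. Sarnak, *The behaviour of eigenstates of arithmetic hyperbolic manifolds*, Comm. Math. Phys. 161 (1994).
21. K. Soundararajan, *Quantum unique ergodicity for $SL_2(\mathbb Z)\backslash\mathbb H$*, Ann. of Math. 172 (2010).
22. D. Zagier, *Modular forms associated to real quadratic fields*, Invent. Math. 30 (1975).
23. *Effective quantum unique ergodicity on the modular surface*, arXiv:2612.22318.
24. *Effective quantum unique ergodicity for Hecke–Maass cusp forms*, arXiv:2612.24668.
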